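# Strictifying additive track theories without cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Pirashvili proved that an additive track theory is equivalent to one with strict biproducts exactly when a 2-torsion obstruction vanishes. They also proved that the obstruction vanishes over $\mathbb Z[\frac12]$ and over $\mathbb F_2$, but not in general. We give a direct proof of the whole theorem. It rests on one observation: a track between maps out of a product is determined by its restrictions to the coordinate axes.

## 1. The theorem

### Definitions

A *track category* $\mathcal T$ is a category enriched in groupoids. Its 1-cells are called *maps*, its 2-cells *tracks*, and a track $f\Rightarrow f$ is a *loop*. We write horizontal composition, including whiskering, as juxtaposition, and vertical composition as $\bullet$. The *homotopy category* $\mathbf C$ is obtained by identifying maps joined by a track.

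A small track category $\mathcal T$ is an *additive track theory* if $\mathbf C$ is additive and the loops are described by a biadditive functor $D:\mathbf C^{op}\times\mathbf C\to\mathbf{Ab}$. This means that for every map $f:X\to Y$ there is an isomorphism $\operatorname{Aut}(f)\cong D(X,Y)$, written $\alpha\mapsto\langle\alpha\rangle$, and that
$$\langle\beta\bullet\alpha\bullet\beta^{-1}\rangle=\langle\alpha\rangle,\qquad \langle g\alpha h\rangle=g\langle\alpha\rangle h$$
for all tracks $\beta$ and maps $g,h$. The group $H^0(\mathbf C;{}_2D)$ consists of the families $x_X\in D(X,X)$ with $2x_X=0$ and $fx_X=x_Yf$ for all $f:X\to Y$.

A product, coproduct or zero object is *strong* if its universal property is an isomorphism of hom-groupoids. An additive track theory is *very strong* if it has a strong zero object and strong finite products, and the canonical inclusions make these products strong coproducts.

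A *weak equivalence* is a strict 2-functor inducing equivalences of hom-groupoids and of homotopy categories. It preserves products up to equivalence. If its source or target is an additive track theory, so is the other, with corresponding $\mathbf C$ and $D$. Two theories are *equivalent* if a zigzag of weak equivalences joins them.

**Theorem** (Baues–Pirashvili [BP, Theorem 8.1.1]). *Every small additive track theory $\mathcal T$ has a well-defined class $o(\mathcal T)\in H^0(\mathbf C;{}_2D)$, preserved by weak equivalences, with the following properties.*

**(a)** *$o(\mathcal T)=0$ if and only if $\mathcal T$ is equivalent to a very strong theory. That theory can be chosen so that its underlying category of maps is additive.*

**(b)** *$o(\mathcal T)=0$ if the hom-groups of $\mathbf C$ are $\mathbb Z[\frac12]$-modules, or if they are $\mathbb F_2$-modules.*

**(c)** *$o(\mathcal T)\neq0$ for some $\mathcal T$.*

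### Earlier proofs

The proof in [BP] treats the case where $\mathbf C$ consists of the finitely generated free modules over a ring, and leaves the general case to the reader. It uses:

- the classification of track categories by Baues–Wirsching cohomology;
- the identification of that cohomology with Mac Lane cohomology;
- the classification of crossed extensions by Shukla cohomology;
- an exact sequence comparing Shukla and Mac Lane cohomology;
- the third Mac Lane cohomology of $\mathbb Z$ and of $\mathbb F_2$.

Baues, Jibladze and Pirashvili [BJP2, §2.5] give a more direct argument for the required exactness. It depends on their representation of third Mac Lane cohomology by crossed square rings, which in turn depends on a cohomological vanishing theorem. The partial strictifications in [BJP1] and [G] are also cohomological.

Baues and Frankland [BF] prove a strictification theorem without cohomology. They assume that the hom-groupoids are already strict abelian group objects and that composition is strictly linear in one variable, so the obstruction does not arise there.

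### What is new

The contribution of this paper is the proof. It treats arbitrary $\mathbf C$ directly and constructs the very strong model explicitly. It uses no cohomological classification or computation, no square rings, no earlier strictification theorem, and no monoidal coherence theorem. I know of no earlier proof of the theorem that avoids cohomology.

We use two textbook facts about the 2-category of 2-functors $\mathcal T^{op}\to\mathbf{Gpd}$, pseudonatural transformations and modifications (see [JY]):

- **(Y1)** The strict 2-functor $X\mapsto\mathcal T(-,X)$ is an equivalence on hom-groupoids. This is the Yoneda lemma.
- **(Y2)** A pseudonatural transformation whose components are equivalences is an equivalence.

Several ideas are borrowed. Strictifying limits by the Yoneda embedding is due to Power [P]. Specifying tracks by their restrictions to axes is how Baues defines linearity tracks ([B, §4.2], [BF, §3]). A remark in [BP, §8.1] states without proof that the obstruction comes from exchanging the summands of $1+1$. Section 5 is in the spirit of Deligne's strictification of strictly commutative Picard groupoids [D, §1.4].

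## 2. The obstruction

**Lemma 1.** *Suppose that maps $p_s:P\to X_s$ and $j_s:X_s\to P$ represent a finite, possibly empty, direct sum in $\mathbf C$. Then for every $W$ the functors*
$$\mathcal T(W,P)\to\prod_s\mathcal T(W,X_s),\qquad \mathcal T(P,W)\to\prod_s\mathcal T(X_s,W)$$
*are equivalences of groupoids.*

*Proof.* They are bijective on components because $P$ is a direct sum, and on automorphism groups because $D$ is biadditive. ∎

Fix an object $X$ and a direct sum $P=X\oplus X$ in $\mathbf C$. Choose maps representing the projections $p_1,p_2$, the codiagonal $p_0$, the inclusions $j_1,j_2$, the diagonal $j_0$, and the twist $\tau:P\to P$. Put $0'=0$, $1'=2$, $2'=1$. For $k,l\in\{0,1,2\}$ choose arbitrary tracks
$$\alpha_k:p_{k'}\Rightarrow p_k\tau,\qquad \beta_l:\tau j_l\Rightarrow j_{l'},$$
and let
$$\theta_{kl}=(p_k\beta_l)\bullet(\alpha_kj_l):\ p_{k'}j_l\Rightarrow p_kj_{l'}.$$
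Define $o_X\in D(X,X)$ by
$$o_X=\langle\theta_{00}\rangle-\langle\theta_{10}\bullet\theta_{20}\rangle-\langle\theta_{01}\bullet\theta_{02}\rangle+\langle\theta_{11}\bullet\theta_{22}\rangle+\langle\theta_{12}\bullet\theta_{21}\rangle, \tag{1}$$
and put $o(\mathcal T)=(o_X)_X$. The last four terms serve only to cancel the choices. They will be zero in all our computations.

**Lemma 2.** *The element $o_X$ is independent of all choices. Consequently it is preserved by weak equivalences.*

*Proof.* *Tracks.* Each $\theta_{kl}$ occurs once in (1), with sign $\varepsilon_k\varepsilon_l$, where $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(1,-1,-1)$. Changing $\alpha_k$ by $x\in D(P,X)$ therefore changes (1) by $\varepsilon_k\,x(j_0-j_1-j_2)=0$. Changing $\beta_l$ by $y\in D(X,P)$ changes it by $\varepsilon_l(p_0-p_1-p_2)y=0$.

*Representatives.* Suppose we replace $p_k,j_l,\tau$ by the targets of tracks $\pi_k,\iota_l,\chi$ starting at them. Use the new tracks
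$$(\pi_k\chi)\bullet\alpha_k\bullet\pi_{k'}^{-1},\qquad \iota_{l'}\bullet\beta_l\bullet(\chi\iota_l)^{-1}.$$
Then $\theta_{kl}$ becomes $(\pi_k\iota_{l'})\bullet\theta_{kl}\bullet(\pi_{k'}\iota_l)^{-1}$, so each loop in (1) is replaced by a conjugate.

*The direct sum.* Let $e:P\to\tilde P$ represent the canonical isomorphism to another direct sum. By the previous step we may assume $p_k=\tilde p_ke$ and $\tilde\jmath_l=ej_l$. Choose tracks $\tilde\alpha_k$, $\beta_l$ and $\xi:\tilde\tau e\Rightarrow e\tau$, and set
$$\alpha_k=(\tilde p_k\xi)\bullet(\tilde\alpha_ke),\qquad \tilde\beta_l=(e\beta_l)\bullet(\xi j_l).$$
Then $\theta_{kl}=\tilde\theta_{kl}$. ∎

## 3. Maps and tracks prescribed on the axes

Suppose a theory has a strong zero object and strong finite products. It then has zero maps, and whiskering any track with a zero map gives an identity track. The *axis* $j_s:X_s\to\prod_tX_t$ is the map with component $1$ at $s$ and $0$ elsewhere.

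Call such a theory *normal* if, for every finite family of maps $f_s:X_s\to Y$, there is a map $v:\prod_sX_s\to Y$ with $vj_s=f_s$ for all $s$. The map $v$ need not be unique.

**Lemma 3.** *For every additive track theory $\mathcal T$ there are weak equivalences $\mathcal T\to\mathcal Y\leftarrow\mathcal U$, where $\mathcal U$ is normal and has the same objects as $\mathcal Y$.*

*Proof.* The objects of $\mathcal Y$ are the products $\mathcal T(-,X_1)\times\dots\times\mathcal T(-,X_n)$, one for each finite list of objects. Its maps are pseudonatural transformations and its tracks are modifications. Objectwise products are strong products in $\mathcal Y$.

By Lemma 1 and (Y2), every object of $\mathcal Y$ is equivalent to a representable one. So $\mathcal T\to\mathcal Y$ is a weak equivalence by (Y1). The empty product $*$ is terminal, hence zero, in the homotopy category. By Lemma 1, each $\mathcal Y(*,F)$ is nonempty and has exactly one track between any two maps.

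Choose a base point $z:*\to F$ for each representable $F$, and give products the product base point. Let $\mathcal U\subset\mathcal Y$ consist of all objects, the maps that strictly preserve base points, and all tracks between these maps. Then $\mathcal U$ has strong products, and $*$ is a strong zero object.

We use the following transport of structure. Let $u:F\to G$ be pseudonatural. For each $W$ and each object $x\in F(W)$, choose any arrow $\gamma_x$ of $G(W)$ with source $u(x)$. There is then a *unique* pseudonatural $v$ for which $\gamma$ is a modification $u\Rightarrow v$. It is obtained by conjugating the component functors and structure isomorphisms of $u$ by $\gamma$.

Given any $u$, let $\mu:uz\Rightarrow z$ be the unique track. Take $\gamma$ to be $\mu$ at the base point of each $F(W)$, and the identity elsewhere. The modifications $\gamma z$ and $\mu$ have the same source and components, so $vz=z$ by uniqueness. Thus every map is homotopic to a map of $\mathcal U$, and $\mathcal U\to\mathcal Y$ is a weak equivalence.

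Given maps $f_s:F_s\to G$ in $\mathcal U$, Lemma 1 now provides a map $u:\prod_sF_s\to G$ in $\mathcal U$ and tracks $\mu_s:uj_s\Rightarrow f_s$. Take $\gamma$ to be $\mu_s$ on the objects of the $s$-th axis, and the identity elsewhere. This is consistent: distinct axes meet only at the base point, and each $\mu_sz$ is an identity. By uniqueness again, $vz=z$ and $vj_s=f_s$. ∎

Now work in a normal theory. We identify iterated products by their canonical isomorphisms. Lemma 1 gives the following.

> **Axis principle.** Two parallel tracks between maps $\prod_sX_s\to Y$ are equal if they agree on every axis. If two maps $v,v'$ agree on every axis, there is a unique track $[v,v']:v\Rightarrow v'$ that is the identity on every axis.

Three rules follow:
$$[v,v]=1,\qquad [v',v'']\bullet[v,v']=[v,v''], \tag{2}$$
$$[v,v']\,\sigma=[v\sigma,v'\sigma]\quad\text{if $\sigma$ permutes coordinates or inserts zero coordinates}, \tag{3}$$
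$$[v,v']\prod_s[w_s,w_s']=\Big[\,v\prod_sw_s,\ v'\prod_sw_s'\,\Big]. \tag{4}$$
In (4) we have $w_s,w'_s:\prod_rX_{sr}\to Y_s$ and $v,v':\prod_sY_s\to Z$, and the right side refers to the axes $X_{sr}$.

Each rule holds because its left side is the identity on every axis. For (4), the restriction of $\prod_s[w_s,w_s']$ to $X_{sr}$ is the identity track of $j_sw_sj_r$, and $[v,v']j_s$ is an identity.

## 4. Exchanging two equal summands

For each object $X$ of a normal theory, choose $m:X\times X\to X$ with $mj_1=mj_2=1$. Let $\Delta$ and $\tau$ be the strict diagonal and twist. In (1), take $p_0=m$, $j_0=\Delta$ and $\alpha_0=[m,m\tau]$, and take all other $\alpha_k,\beta_l$ to be identities. Every $\theta_{kl}$ with $(k,l)\neq(0,0)$ is then an identity, so
$$o_X=\big\langle[m,m\tau]\Delta\big\rangle. \tag{5}$$

**Lemma 4.** *Let $v:\prod_rX_r\to Y$ and $\delta:W\to\prod_rX_r$ be maps in a normal theory. Suppose that two indices $s\ne t$ satisfy*
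$$X_s=X_t=X,\qquad vj_s=vj_t=f,\qquad p_s\delta=p_t\delta=g.$$
*Let $\sigma$ exchange the coordinates $s$ and $t$. Then $[v,v\sigma]\delta$ is a loop, and*
$$\big\langle[v,v\sigma]\delta\big\rangle=f\,o_X\,g.$$

*Proof.* It is a loop because $\sigma\delta=\delta$. If $w$ agrees with $v$ on the axes, then (2) and (3) give
$$[w,w\sigma]=([v,w]\sigma)\bullet[v,v\sigma]\bullet[v,w]^{-1}.$$
So $[w,w\sigma]\delta$ is conjugate to $[v,v\sigma]\delta$.

By normality we may therefore assume $v=u(m\times1)$, where $m$ combines the coordinates $s,t$ and $u$ restricts to $f$ on the resulting first axis. Rule (4) gives $[v,v\sigma]=u([m,m\tau]\times1)$. By (5), whiskering this with $\delta$ gives a loop of value $u(o_Xg,0,\dots,0)=f\,o_X\,g$. ∎

**Proposition 5.** *In every additive track theory:*

1. *$2o_X=0$;*
2. *$fo_X=o_Yf$ for every $f:X\to Y$;*
3. *if $2\cdot1_X=0$ in $\mathbf C$, then $o_X=0$.*

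*Proof.* By Lemmas 2 and 3 we may assume that the theory is normal.

*Part 1.* Whisker the equation $([m,m\tau]\tau)\bullet[m,m\tau]=[m,m]=1$ with $\Delta$.

*Part 2.* For $v=m(f\times f)$, rule (4) gives $[v,v\tau]\Delta=[m,m\tau]\Delta f$. The left side has value $fo_X$ by Lemma 4, and the right side has value $o_Yf$.

*Part 3.* The map $d=m\Delta$ represents $2\cdot1_X$. Let $w=m(m\times m):X^4\to X$, and let $\sigma$ exchange the two middle coordinates. Consider
$$\kappa=[w,w\sigma](\Delta\times\Delta):\ m(d\times d)\Rightarrow dm .$$
Lemma 4 gives $\langle\kappa\Delta\rangle=o_X$.

The track $\kappa$ is the identity on both axes of $X^2$. Indeed, $(\Delta\times\Delta)j_1$ factors through $\iota:(x,y)\mapsto(x,y,0,0)$, and $[w,w\sigma]\iota=[m,m]=1$ by (3). For the second axis use $(0,0,x,y)$.

By hypothesis there is a track $h:d\Rightarrow0$. We have
$$(hm)\bullet\kappa=m(h\times h),$$
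because both sides are tracks $m(d\times d)\Rightarrow0$ that restrict to $h$ on each axis. Whiskering with $\Delta$ gives $(hd)\bullet(\kappa\Delta)=dh$. The interchange law gives
$$hd=(0h)\bullet(hd)=(h0)\bullet(dh)=dh.$$
Hence $\kappa\Delta$ is an identity, and $o_X=0$. ∎

Parts 1 and 2 say that $o(\mathcal T)\in H^0(\mathbf C;{}_2D)$. By part 2 and Lemma 2, its vanishing is invariant under equivalence of theories.

**Proof of (b).** Over $\mathbb Z[\frac12]$, the morphism $2\cdot1_X$ is invertible, so $2o_X=0$ forces $o_X=0$. Over $\mathbb F_2$, apply part 3. ∎

**Proof of the "if" direction of (a).** A very strong theory is normal. In it $m\tau=m$, because these two maps agree on the summands of a strong coproduct. So (5) vanishes. ∎

## 5. The strict model

We now prove the rest of (a). By Lemma 3 we may start with a normal theory $\mathcal U$ with $o(\mathcal U)=0$. The plan is to replace each expression $v(x_{i_1},\dots,x_{i_N})$ by the formal sum $\sum_s(vj_s)x_{i_s}$.

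### Step 1. Terms

Let $\mathbf X=(X_1,\dots,X_n)$ be a list of objects of $\mathcal U$, with $n\ge0$, and put $|\mathbf X|=\prod_iX_i$. A *term* $t:\mathbf X\to Y$ is a triple $(S,i,v)$ consisting of a finite set $S$, a function $i:S\to\{1,\dots,n\}$, and a map
$$v:\prod_{s\in S}X_{i(s)}\to Y.$$
We identify terms that differ only by a renaming of $S$. The *value* of $t$ is
$$|t|=v\delta_i:|\mathbf X|\to Y,\qquad\text{where }\delta_i=(p_{i(s)})_{s\in S}.$$

Define a track category $\mathcal R$ whose objects are the lists. A map $\mathbf X\to\mathbf Y$ is a tuple $t$ of terms $t_k=(S_k,i_k,w_k):\mathbf X\to Y_k$. Composition is substitution. For a term $u=(S,k,v):\mathbf Y\to Z$, this means
$$ut=\Big(\coprod_{s\in S}S_{k(s)},\quad (s,r)\mapsto i_{k(s)}(r),\quad v\prod_{s\in S}w_{k(s)}\Big).$$
Substitution is associative, and the identities are tuples of one-element terms with $v=1$. Taking values componentwise, we have $|ut|=|u||t|$. A track $t\Rightarrow t'$ in $\mathcal R$ is by definition a track $|t|\Rightarrow|t'|$ in $\mathcal U$.

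Every map $|\mathbf X|\to Y$ is the value of a term with $i$ the identity function, and every object of $\mathcal U$ comes from a list of length one. So taking values is a weak equivalence $\mathcal R\to\mathcal U$.

### Step 2. Symbols

Let $\mathbf A$ be the category whose objects are the lists and whose morphisms $\mathbf X\to\mathbf Y$ are matrices, with $(k,l)$ entry in the free commutative monoid on the set of all maps $X_l\to Y_k$ of $\mathcal U$. Composition is matrix multiplication. Concatenation of lists is a biproduct in $\mathbf A$, and the empty list is a zero object.

The *symbol* of a term $(S,i,v)$ is the row whose $l$-th entry is the formal sum
$$\sum_{s:\ i(s)=l}vj_s .$$
The symbol of a tuple of terms is the matrix with these rows. The restriction of $v\prod_sw_{k(s)}$ to the axis $(s,r)$ is $(vj_s)(w_{k(s)}j_r)$. So taking symbols is a functor from the maps of $\mathcal R$ to $\mathbf A$. By normality, every matrix is a symbol.

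### Step 3. Comparing terms with the same symbol

Two terms $t,t'$ with the same symbol can be written as $(S,i,v)$ and $(S,i,v')$, with $vj_s=v'j_s$ for all $s$. Put
$$c(t,t')=[v,v']\delta_i:\ |t|\Rightarrow|t'|.$$

This track does not depend on how the two index sets were matched. By (3), renaming both at once changes nothing. Any two matchings differ by a permutation of $S$ that preserves the pairs $(i(s),vj_s)$, and such a permutation is a product of transpositions $\sigma$ with the same property. Replacing $v'$ by $v'\sigma$ composes $c(t,t')$ with the loop $[v',v'\sigma]\delta_i$. By Lemma 4 this loop is an identity, since $o(\mathcal U)=0$. **This is the only use of the hypothesis.**

For tuples with the same symbol, define $c$ componentwise. Then
$$c(t,t)=1,\qquad c(t',t'')\bullet c(t,t')=c(t,t''),\qquad c(ut,u't')=c(u,u')\,c(t,t'). \tag{6}$$
The first two equations follow from (2). For the third, it suffices to treat single terms $u,u'$. Use the notation of Step 1, and let $\delta$ be the diagonal belonging to the term $ut$. Rule (4) gives
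$$
\begin{aligned}
c(ut,u't')&=[v,v']\Big(\prod_s[w_{k(s)},w'_{k(s)}]\Big)\delta\\
&=[v,v']\,\big(c(t_{k(s)},t'_{k(s)})\big)_{s\in S}\\
&=[v,v']\,\delta_k\,c(t,t')\;=\;c(u,u')\,c(t,t').
\end{aligned}
$$

### Step 4. The quotient

Form $\mathcal B$ from $\mathcal R$ as follows. Identify maps that have the same symbol. Whenever $t,t'$ have the same symbol and $u,u'$ have the same symbol, identify each track $\alpha:t\Rightarrow u$ with
$$c(u,u')\bullet\alpha\bullet c(t',t):\ t'\Rightarrow u'.$$

By the first two equations in (6), this is an equivalence relation compatible with vertical composition. They also show that a class has exactly one representative for each choice of lifts of its source and target. By the third equation and the interchange law, the relation is compatible with horizontal composition.

Thus $\mathcal B$ is a track category with underlying category $\mathbf A$, and $\mathcal R\to\mathcal B$ is a weak equivalence. We have constructed weak equivalences
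$$\mathcal T\longrightarrow\mathcal Y\longleftarrow\mathcal U\longleftarrow\mathcal R\longrightarrow\mathcal B .$$

The projections and inclusions of a biproduct in $\mathbf A$ lift to tuples of one-element and empty terms. The values of these tuples are the projections and axes of a product in $\mathcal U$. So finite biproducts in $\mathbf A$, including the empty one, represent direct sums in the homotopy category of $\mathcal B$.

The corresponding functors of Lemma 1 are therefore equivalences. They are also bijective on objects, because we started from biproducts in $\mathbf A$. Hence they are isomorphisms, and **$\mathcal B$ is very strong.**

### Step 5. Strict negatives

The definition of "very strong" does not require maps to have strict negatives, but [BP, §8.2] uses them. We obtain them by group completion.

The strong biproducts make each hom-groupoid $G$ of $\mathcal B$ a commutative monoid in groupoids, and they make horizontal composition biadditive. Since $\pi_0G$ is a group, translation by any object is an equivalence $G\to G$. Translation is also injective on objects, because these form a free commutative monoid.

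Let $G^+$ be obtained by adjoining negatives of objects. It is the directed union of copies $G-a$ of $G$, for objects $a$ of $G$, where the inclusion $G-a\subset G-(a+b)$ is translation by $b$. These inclusions are equivalences, so $G\to G^+$ is an equivalence.

For a track $\alpha:a\Rightarrow b$ in $G$, we have
$$\alpha+\alpha^{-1}=(\alpha+1_a)\bullet(1_a+\alpha^{-1})=(\alpha+1_a)\bullet(\alpha^{-1}+1_a)=1_{a+b}.$$
So tracks also acquire negatives, and the objects and arrows of $G^+$ are the Grothendieck groups of those of $G$.

Horizontal composition therefore extends uniquely and biadditively, and it remains associative and unital. Explicitly,
$$(\alpha-a)(\beta-b)=\alpha\beta-\alpha b-a\beta+ab.$$
This is functorial in $(\alpha,\beta)$, because addition and negation are functors.

We obtain a weak equivalence $\mathcal B\to\mathcal B^+$. The biproduct equations persist and composition is biadditive on both maps and tracks, so $\mathcal B^+$ is very strong. Its underlying category is additive. This completes the proof of (a). ∎

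## 6. A theory with nonzero obstruction

The following example is a matrix version of the sign rule for graded lines. Compare the example built from the square ring $\mathbb Z_{\rm nil}$ in [BJP2, §2.4].

For $x,y\in\mathbb Z^n$, let $x\star y\in\mathbb F_2^n$ be their coordinatewise product modulo 2. Define a track category $\mathcal E$ with objects $\mathbb Z^n$, $n\ge0$, as follows.

- A map $\mathbb Z^n\to\mathbb Z^r$ is a pair $(A,\varphi)$, where $A$ is an integer matrix and $\varphi:\mathbb Z^n\times\mathbb Z^n\to\mathbb F_2^r$ is bilinear, with
$$\varphi(x,y)+\varphi(y,x)=Ax\star Ay+A(x\star y). \tag{7}$$
- Composition is $(B,\psi)(A,\varphi)=(BA,\ B\varphi+\psi(A\times A))$.
- Tracks join only maps with the same matrix. A track $(A,\varphi)\Rightarrow(A,\varphi')$ is a function $q:\mathbb Z^n\to\mathbb F_2^r$ with
$$q(x+y)+q(x)+q(y)=\varphi(x,y)+\varphi'(x,y).$$
- Vertical composition is addition. The horizontal composite of $q'$ over $B$ with $q$ over $A$ is $Bq+q'A$.

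The axioms of a track category follow by substitution.

Every matrix $A$ occurs. Indeed, the right side of (7) is bilinear and vanishes for $x=y$, so its strictly upper triangular part serves as $\varphi$.

Any two maps with the same matrix are joined by a track. Indeed, $\varphi+\varphi'$ is symmetric, so each of its components is a sum of forms $x_iy_j+x_jy_i$ and $x_iy_i$. These arise from $q=x_ix_j$ and $q=\binom{x_i}{2}$ respectively.

The loops are the homomorphisms $\mathbb Z^n\to\mathbb F_2^r$. So $\mathcal E$ is an additive track theory, with $\mathbf C$ the category of integer matrices and $D(\mathbb Z^n,\mathbb Z^r)=\operatorname{Hom}(\mathbb Z^n,\mathbb F_2^r)$.

Now evaluate (1) at $X=\mathbb Z$. The matrices $p_1,p_2,j_0,j_1,j_2,\tau$ preserve $\star$, so we represent them with $\varphi=0$. Take
$$p_0=\big((1\ \ 1),\ x_1y_2\big),\qquad\text{so that}\qquad p_0\tau=\big((1\ \ 1),\ x_2y_1\big).$$
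Let $\alpha_0$ be $q(x)=x_1x_2$, and let all other $\alpha_k,\beta_l$ be identities. Since $q$ vanishes on both axes, only $\theta_{00}$ contributes. Hence
$$o_{\mathbb Z}=\big(x\mapsto x^2\bmod2\big)\neq0\quad\text{in }\operatorname{Hom}(\mathbb Z,\mathbb F_2).$$
This proves (c) and completes the proof of the theorem. ∎
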